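\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Nonsmoothable actions and Rokhlin's theorem]{Nonsmoothable actions of $\mathbb{Z}_2\times\mathbb{Z}_2$ and Rokhlin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\cs}{\mathbin{\sharp}}
\newcommand{\ind}{\operatorname{index}}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{prp}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Y.~Kato used Seiberg--Witten theory to show that certain spin four-manifolds carry a nonsmoothable action of $\Zbb_2\times\Zbb_2$ whose proper subgroups are all smoothable. We prove this without gauge theory, and for more manifolds, by applying Rokhlin's theorem to the orbit space. Separately, we give a short proof of Kato's two inequalities of $10/8$ type.
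\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A locally linear action of a finite group on a 4-manifold may fail to be smooth in every smooth structure. Most known examples are detected by gauge theory. This is the case for the cyclic actions of K.~Kiyono \cite{Ki} on spin manifolds, and for the actions of D.~Baraglia \cite{Ba}, which include $\Zbb_2\times\Zbb_2$-actions on non-spin manifolds.

N.~Nakamura \cite{N2} found a nonsmoothable action of $\Zbb\times\Zbb$ whose two generators can be smoothed one at a time. Y.~Kato \cite[Theorem 1.1]{Ka} obtained the analogue for $\Zbb_2\times\Zbb_2$. We prove his theorem in the following stronger form.

\begin{thm}\label{main}
Let $m\geq2$ and $n\geq2$. Then $X=m(K3)\cs n(S^2\times S^2)$ has a locally linear action of $\Zbb_2\times\Zbb_2$ with these two properties.
\begin{enumerate}
\item Every proper subgroup acts smoothly in some smooth structure on $X$.
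\item There is no smooth structure on $X$ in which the whole group acts smoothly.
\end{enumerate}
\end{thm}

Kato's statement is the case $m=4k$, $n=2l_1+2l_2+1-6k$, where $k\geq1$ and $l_1,l_2\geq3k$, so that $n\geq7$. (His construction gives $m=2k$, which is covered as well.)

Kato derives (2) from an equivariant $10/8$-inequality. Its proof involves the monopole map, its finite-dimensional approximation, and tom Dieck's character formula in equivariant $K$-theory. We choose a different action, for which none of this is needed. Its orbit space is simply connected, with even intersection form of signature $-8$. If the action were smooth, the orbit space would be smoothable, and Rokhlin's theorem forbids this. To reach every $m$ we use an action on $K3$ with orbit space $S^2\times S^2$. Adding copies of it changes the signature of $X$ but not that of the orbit space.

Several ingredients are borrowed. Attaching nonsmoothable summands along a free orbit, and regrouping them differently for each subgroup, is Kato's construction; a similar regrouping appears in \cite{N2}. Smoothing the quotient of an involution with fixed set of codimension two is classical, see \cite[Lemma 7.5]{HH}. The closest use of Rokhlin's theorem that we know is due to C.~Xue and X.~Liu \cite{XL}. Following Nakamura \cite{N1}, they apply it to a resolution of the quotient of an involution with isolated fixed points.

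Kato's inequalities are of interest in themselves, so we reprove them too. That proof does use the Seiberg--Witten equations. It follows the strategy of Furuta \cite{Fu} and Kato, with the connection eliminated. What remains is a cubic equation for a spinor and a divisibility in $\Zbb[i]$.

Section 2 states the constraints on smooth actions, and Section 3 constructs the examples. Section 4 sets up the cubic equation, and Section 5 proves the constraints. The whole proof of Theorem \ref{main} consists of Section 3 and Subsection \ref{quot}.

\section{Main Theorems}

Write $G=\Zbb_2\times\Zbb_2=\langle\iota_1,\iota_2\rangle$, and let $\sigma$ denote the signature. The \emph{standard action} of $G$ on $\Cbb^2$ is
\[
\iota_1(z,w)=(-z,w),\qquad \iota_2(z,w)=(z,-w).
\]

\begin{df}
An orientation-preserving action of $G$ on a closed oriented topological 4-manifold $X$ is \emph{bidouble} if the fixed sets $X^{\iota_1}$ and $X^{\iota_2}$ are surfaces, and $X^{\iota_1\iota_2}$ is finite and equal to $X^G$.
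\end{df}

The surfaces need not be connected. The definition does not refer to a smooth structure. The only constraint needed for Theorem \ref{main} is the following.

\begin{thm}\label{rok}
If a bidouble action on $X$ is smooth in some smooth structure, then $X/G$ admits the structure of a smooth 4-manifold. If moreover $X/G$ is simply connected and has even intersection form, then $16$ divides $\sigma(X/G)$.
\end{thm}

We turn to the inequalities. Let $X$ be a closed connected smooth spin 4-manifold, with Dirac operator $D:\Gamma(S^+)\to\Gamma(S^-)$. A smooth involution preserving the orientation and the spin structure is \emph{odd} or \emph{even} according as its lifts to the spin structure have square $-1$ or $+1$. The identity counts as even. For a real-linear symmetry $A$ of $D$, put
\[
\ind_AD=\operatorname{tr}_{\Rbb}(A|_{\ker D})-\operatorname{tr}_{\Rbb}(A|_{\ker D^*}).
\]
The index theorem gives $\ind_1D=-\sigma(X)/4$.

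\begin{thm}[{Kato \cite[Theorems 2.3 and 2.4]{Ka}}]\label{ineq}
Let $\iota_1,\iota_2$ be commuting odd involutions of $X$, possibly equal, whose product is even. Let $T$ be either lift of $\iota_1\iota_2$. Let $b$ be the largest dimension of a positive definite subspace of
$\{x\in H^2(X;\Rbb):\iota_1^*x=\iota_2^*x=-x\}$. Then
\[
b\geq-\frac{\sigma(X)}{32}+\frac{|\ind_TD|}{8}.
\]
In particular, if $\iota_1=\iota_2$, so that $T=\pm1$, then $b\geq-\sigma(X)/16$.
\end{thm}

In Kato's notation $b=b_+^{\langle I_1,I_2\rangle}(X)$ and $T=\pm I_1\circ I_2$. We make no assumption on $b_1(X)$. Konno, Miyazawa and Taniguchi \cite{KMT} extend the last inequality to manifolds with boundary by Floer $K$-theory. That inequality contains Furuta's bound $b_+(M)\geq-\sigma(M)/8$ for spin $M$, as the case $X=M\cs M$ (compare \cite{KMT}). So, unlike Theorem \ref{main}, it cannot be expected to have a classical proof.

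\section{Examples of nonsmoothable actions}

Here we deduce Theorem \ref{main} from Theorem \ref{rok}. We use two standard facts about topological 4-manifolds, on which Kato's construction also rests.

\begin{itemize}
\item[(F)] Every even unimodular form is the intersection form of a closed simply connected oriented topological 4-manifold, which is unique up to orientation-preserving homeomorphism \cite{Fr}.
\item[(D)] Two orientation-preserving locally flat embeddings of the closed 4-ball in a connected oriented 4-manifold differ by a homeomorphism of that manifold. This is the consequence of the annulus theorem \cite{Q} that makes connected sums well defined; see \cite{FNOP}.
\end{itemize}

Let $H$ be the hyperbolic form, and let $W$ be the manifold given by (F) for the form $(-E_8)\oplus2H$. Since $K3$ has the form $2(-E_8)\oplus3H$, we have
\begin{equation}\label{WW}
\sigma(W)=-8,\qquad W\cs W\cong K3\cs(S^2\times S^2).
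\end{equation}

\subsection{Smooth building blocks}

The standard action extends to smooth bidouble actions on $S^4=\Cbb^2\cup\{\infty\}$ and on $S^2\times S^2=(\Cbb\cup\{\infty\})^2$. The map $(z,w)\mapsto(z^2,w^2)$ identifies the orbit spaces with $S^4$ and $S^2\times S^2$.

\begin{lem}\label{k3}
There is a smooth bidouble action on $K3$ with eight $G$-fixed points and with orbit space $S^2\times S^2$.
\end{lem}

\begin{proof}
Let $Y\subset\Cbb P^5$ be defined by
\[
\sum_{j=1}^6x_j^2=\sum_{j=1}^6j\,x_j^2=\sum_{j=1}^6j^2x_j^2=0.
\]
Any three of the vectors $(1,j,j^2)$ are independent. Hence every point of $Y$ has at least four nonzero coordinates, and any three of the corresponding columns of the Jacobian are independent. So $Y$ is a smooth complete intersection of three quadrics, and is therefore a $K3$ surface \cite[Chapter 1]{Hu}.

Let $\iota_1$ and $\iota_2$ change the signs of $x_1$ and $x_2$ respectively. As four coordinates are nonzero, the fixed sets of $\iota_1$, $\iota_2$ and $\iota_1\iota_2$ on $Y$ are the smooth curves $\{x_1=0\}$ and $\{x_2=0\}$ and the eight points $\{x_1=x_2=0\}$. Thus the action is bidouble.

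The equations of $Y$ are equivalent to
\[
x_1^2=\sum_{j\geq3}(j-2)x_j^2,\qquad
x_2^2=\sum_{j\geq3}(1-j)x_j^2,\qquad
\sum_{j\geq3}(j-1)(j-2)x_j^2=0.
\]
So the projection to $[x_3:\dots:x_6]$ maps $Y$ onto a smooth quadric in $\Cbb P^3$, and its fibres are the $G$-orbits. Such a quadric is $S^2\times S^2$.
\end{proof}

Each of the three blocks has at least two $G$-fixed points, and near each of them the action is the standard one. (On $Y$, use the coordinates $x_1/x_6$, $x_2/x_6$.) The map $(z,w)\mapsto(\bar z,w)$ is equivariant and reverses orientation. We can therefore join the blocks in a chain by oriented equivariant connected sums at $G$-fixed points. This gives a smooth bidouble action on
\[
Z=S^4\cs(m-2)(K3)\cs(n-2)(S^2\times S^2)
\]
with $Z^G\neq\emptyset$. The quotient of the unit ball of $\Cbb^2$ is the ball $\{|z|+|w|\leq1\}$, so the orbit space of the sum is the sum of the orbit spaces:
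\begin{equation}\label{ZG}
Z/G\cong S^4\cs(m+n-4)(S^2\times S^2).
\end{equation}

\subsection{The $\Zbb_2\times\Zbb_2$-actions}

Choose a smooth equivariant chart $\Cbb^2\subset Z$ around a $G$-fixed point. The four balls of radius $1/2$ centred at $(\pm1,\pm1)$ are permuted freely by $G$. Form the connected sum with $W$ at one of them, and use $G$ to copy this to the other three. We get an action of $G$ on
\[
X=Z\cs4W.
\]
By \eqref{WW}, $X$ is homeomorphic to $m(K3)\cs n(S^2\times S^2)$. Nothing has changed near the points with nontrivial stabilizer, so the action is locally linear and bidouble. The next two propositions prove Theorem \ref{main}.

\begin{prp}
Each $g\in G\setminus\{1\}$ is smooth in some smooth structure on $X$.
\end{prp}

\begin{proof}
In the chart, let $U=\{\operatorname{Re}z>0\}$ if $g$ is $\iota_1$ or $\iota_1\iota_2$, and let $U=\{\operatorname{Re}w>0\}$ if $g=\iota_2$. Then $U$ and $gU$ are disjoint copies of $\Rbb^4$, and each contains two of the four balls. In $X$, the set $U$ is replaced by $U'=U\cs W\cs W$.

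Compare $U'$ with the smooth manifold $U''=U\cs K3\cs(S^2\times S^2)$. By \eqref{WW} there is an orientation-preserving homeomorphism between their one-point compactifications. By (D) we can take it to be the identity on a small ball about $\infty\in U\cup\{\infty\}$. Hence $U'$ has a smooth structure that agrees with that of $Z$ outside a compact subset of $U'$.

Transport this structure to $gU'$ by $g$, and keep the structure of $Z$ on the rest of $X$. Since $g$ is a smooth involution of $Z$, these structures agree where they overlap, and $g$ is smooth in the resulting structure.
\end{proof}

\begin{prp}
The action of $G$ is not smooth in any smooth structure on $X$.
\end{prp}

\begin{proof}
By construction $X/G=(Z/G)\cs W$. By \eqref{WW} and \eqref{ZG}, this manifold is simply connected and has an even form of signature $-8$. Now apply Theorem \ref{rok}.
\end{proof}

\begin{rem}
The orbit spaces of Kato's own $G$-actions have signature $-8k$, so Theorem \ref{rok} detects those actions only for odd $k$. Lemma \ref{k3} is what frees Theorem \ref{main} from a parity condition.
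\end{rem}

\section{The Seiberg--Witten equations without the connection}

This section is used only for Theorem \ref{ineq}. Let $X,\iota_1,\iota_2$ be as in that theorem. Fix a metric invariant under both involutions, with scalar curvature $s$. All differential forms are real.

\subsection{A cubic equation}

For $\phi\in\Gamma(S^+)$, define the self-dual form $q(\phi)\in\Omega^+$ by the pointwise identity
\[
\langle q(\phi),\omega\rangle=\langle i\omega\cdot\phi,\phi\rangle\qquad(\omega\in\Lambda^+).
\]
Clifford multiplication by $i\omega$ has eigenvalues $\pm\sqrt2|\omega|$ on $S^+$, and every traceless Hermitian endomorphism arises in this way. Hence $|q(\phi)|^2=2|\phi|^4$.

Let $\pi$ be the $L^2$-projection of $\Omega^+$ onto the harmonic forms, and put
\[
P=d^*(d^+d^*)^{-1}(1-\pi):\Omega^+\to\Omega^1 .
\]
Then $d^+P=1-\pi$. By elliptic regularity $P$ is bounded from $L^p_k$ to $L^p_{k+1}$ for $1<p<\infty$. Put $C(\phi)=i\,P(q(\phi))\cdot\phi$, and consider the equations
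\begin{equation}\label{eq}
D\phi+C(\phi)=0,\qquad\pi q(\phi)=0.
\end{equation}
The first lemma is the usual pointwise bound \cite{KM}.

\begin{lem}\label{bound}
Every smooth solution of \eqref{eq} satisfies $8\|\phi\|_\infty^2\leq\|s\|_\infty$.
\end{lem}

\begin{proof}
Put $a=Pq(\phi)$. Then $d^+a=q(\phi)$, and the Dirac operator of the connection $\nabla_a=\nabla+ia$ annihilates $\phi$. The Weitzenb\"ock formula gives
$\nabla_a^*\nabla_a\phi+\frac s4\phi+i\,q(\phi)\cdot\phi=0$.
At a maximum of $|\phi|$ we obtain
\[
0\leq\tfrac12d^*d|\phi|^2\leq\operatorname{Re}\langle\nabla_a^*\nabla_a\phi,\phi\rangle=-\tfrac s4|\phi|^2-2|\phi|^4.\qedhere
\]
\end{proof}

Let $E^+_\lambda$ and $E^-_\lambda$ be the sums of the eigenspaces of $D^*D$ and $DD^*$, respectively, with eigenvalue at most $\lambda$. Let $\Pi_\lambda$ be the $L^2$-projection onto $E_\lambda^-$.

\begin{lem}\label{limit}
Let $R>0$. Suppose that for $\lambda=1,2,\dots$ there is $\phi_\lambda\in E^+_\lambda$ with
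\[
D\phi_\lambda+\Pi_\lambda C(\phi_\lambda)=0,\qquad\pi q(\phi_\lambda)=0,\qquad\|\phi_\lambda\|_\infty=R.
\]
Then \eqref{eq} has a smooth solution with $\|\phi\|_\infty=R$.
\end{lem}

\begin{proof}
Define the $L^2_k$-norms of spinors by powers of $1+D^*D$ and $1+DD^*$. Then $\Pi_\lambda$ has norm at most $1$ on every $L^2_k$. The operator $P$ is bounded on $L^2_k$, and also on $L^\infty$ because $L^8_1\subset L^\infty\subset L^8$. We also have Moser's inequality \cite[Chapter 13, \S3]{T}
\[
\|uv\|_{L^2_k}\leq c_k\bigl(\|u\|_\infty\|v\|_{L^2_k}+\|v\|_\infty\|u\|_{L^2_k}\bigr).
\]
It follows that $C$ sends bounded subsets of $L^2_k\cap L^\infty$ to bounded subsets of $L^2_k$.

So if $(\phi_\lambda)$ is bounded in $L^2_k$, then so is $(D\phi_\lambda)$, and $(\phi_\lambda)$ is bounded in $L^2_{k+1}$. Starting from $k=0$, we get a bound for every $k$. Hence a subsequence converges in $C^\infty$. Its limit solves \eqref{eq}, since $\Pi_\lambda\to1$ strongly on $L^2$.
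\end{proof}

\subsection{Odd involutions}

The symmetries and the dimension count in this subsection are Kato's. Let $J$ be the quaternionic structure of $S^\pm$. It is a parallel antilinear isometry with $J^2=-1$, and it commutes with Clifford multiplication by real forms. Therefore
\[
q(J\phi)=-q(\phi),\qquad C(J\phi)=JC(\phi).
\]

Choose lifts of $\iota_1,\iota_2$, and let $T_1,T_2$ be their actions on spinors. These are complex linear, commute with $J$, and satisfy $T_1^2=T_2^2=-1$ and $(T_1T_2)^2=1$. Put $I_j=JT_j$. Then $I_1$ and $I_2$ are antilinear involutions commuting with $J$. Their product $T=-T_1T_2$ is a lift of $\iota_1\iota_2$ and has square $1$, so they commute with each other.

Let $I_j$ act on forms by $-\iota_j^*$. The maps $D$, $\Pi_\lambda$, $\pi$, $q$ and $C$ are natural under isometries of the spin manifold. Together with the identities for $J$, this shows that they commute with $I_j$.

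Let $V_\lambda^\pm$ be the subspace of $E_\lambda^\pm$ fixed by $I_1$ and $I_2$. We regard it as a complex vector space \emph{with $J$ as its complex structure}. Let $\mathcal H$ be the space of harmonic self-dual forms fixed by $I_1$ and $I_2$. By Hodge theory $\dim_{\Rbb}\mathcal H=b$.

\begin{lem}\label{dim}
For $\lambda\geq0$,
\[
\dim_{\Cbb}V^+_\lambda-\dim_{\Cbb}V^-_\lambda=-\frac{\sigma(X)}{32}+\frac{\ind_TD}{8}.
\]
\end{lem}

\begin{proof}
The operator $D$ identifies the eigenspaces with nonzero eigenvalue equivariantly. The projection onto the fixed part is $\frac14(1+I_1+I_2+T)$. So the difference of the real dimensions is
\[
\tfrac14\bigl(\ind_1D+\ind_{I_1}D+\ind_{I_2}D+\ind_TD\bigr).
\]
Here $\ind_1D=-\sigma(X)/4$. The two middle terms vanish, because an antilinear map has real trace zero.
\end{proof}

\section{Proof of Main Theorems}

\subsection{Proof of Theorem \ref{rok}}\label{quot}

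First let $\iota$ be an isometric involution of a closed Riemannian 4-manifold $M$, whose fixed set $F$ is a surface. The exponential map identifies a neighbourhood of $F$ with a disc bundle in the normal bundle $\nu$, on which $\iota$ acts by $-1$. The map $z\mapsto z^2$ is a homeomorphism $\Cbb/{\pm1}\to\Cbb$, and a diffeomorphism away from $0$. It turns the orthogonal maps $z\mapsto uz$ and $z\mapsto u\bar z$, where $|u|=1$, into the orthogonal maps $z\mapsto u^2z$ and $z\mapsto u^2\bar z$. Applied in orthogonal trivializations, it therefore makes $\nu/{\pm1}$ a smooth plane bundle over $F$. This extends the smooth structure of $(M\setminus F)/\iota$ to $M/\iota$. An isometry commuting with $\iota$ acts on $\nu$ by an orthogonal bundle map, so it induces a diffeomorphism of $M/\iota$.

Now take a smooth bidouble action on $X$ and a $G$-invariant metric. By the above, $X/\iota_1$ is smooth and $\iota_2$ induces a smooth involution on it. The fixed set of this involution is a disjoint union of submanifolds, and it is the image of $X^{\iota_2}\cup X^{\iota_1\iota_2}=X^{\iota_2}$. Since $\iota_1$ acts freely on the surface $X^{\iota_2}$ away from a finite set, all of these submanifolds have dimension two. A second application of the first paragraph, with any invariant metric, gives a smooth structure on $(X/\iota_1)/\iota_2=X/G$.

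A closed simply connected smooth 4-manifold with even form is spin. By Rokhlin's theorem \cite{R}, the signature of a closed smooth spin 4-manifold is divisible by $16$. This proves Theorem \ref{rok}, and with it Theorem \ref{main}. \qed

\subsection{A Borsuk--Ulam lemma}

The next lemma is known. The use of the $K$-theory of lens spaces for such statements goes back at least to Vick \cite{V}; see Crabb \cite{C} for stronger results. The doubling in the proof corresponds to the complexification in \cite{Fu,Ka}.

\begin{lem}\label{BU}
Let $f:S(\Cbb^N)\to\Cbb^M$ and $h:S(\Cbb^N)\to\Rbb^b$ be continuous maps on the unit sphere, with $f(iu)=if(u)$ and $h(iu)=-h(u)$. If $N>M+b$, then $f$ and $h$ have a common zero.
\end{lem}

\begin{proof}
Let $L=S(\Cbb^{2N})/\langle i\rangle$, and let $\xi$ be the line bundle on $L$ associated with the inclusion $\langle i\rangle\subset U(1)$. By \cite[Corollary 2.7.6]{A} (see also \cite[Section 3]{C}),
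\[
K(L)=\Zbb[\xi]\big/\bigl(\xi^4-1,\ (1-\xi)^{2N}\bigr).
\]
Suppose there is no common zero. Extend $f$ and $h$ to maps on $\Cbb^N$ that are positively homogeneous of degree one. Then
\[
(u,v)\longmapsto\bigl(f(u),\,f(v),\,h(u)+ih(v)\bigr)
\]
is a nowhere vanishing section of $\xi^{\oplus2M}\oplus(\xi^2)^{\oplus b}$ over $L$. Its Koszul complex is exact, so $(1-\xi)^{2M}(1-\xi^2)^b=0$ in $K(L)$. Substitute $\xi=i$. As $(1-i)^2=-2i$, we find that $2^N$ divides $2^{M+b}$ in $\Zbb[i]$. Hence $N\leq M+b$.
\end{proof}

\subsection{Proof of Theorem \ref{ineq}}

Replacing $T_1$ by $-T_1$ changes the sign of $T$, so we may assume $\ind_TD\geq0$. Suppose that the inequality fails. By Lemma \ref{dim},
\[
\dim_{\Cbb}V^+_\lambda>\dim_{\Cbb}V^-_\lambda+b\qquad\text{for all }\lambda\geq0.
\]
Fix any $R>0$. Radial projection identifies $\{\phi\in V_\lambda^+:\|\phi\|_\infty=R\}$ with the $L^2$ unit sphere of $V^+_\lambda$, and it commutes with $J$. On this set consider
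\[
f(\phi)=D\phi+\Pi_\lambda C(\phi)\in V^-_\lambda,\qquad h(\phi)=\pi q(\phi)\in\mathcal H.
\]
We have $f(J\phi)=Jf(\phi)$ and $h(J\phi)=-h(\phi)$, so Lemma \ref{BU} gives a common zero $\phi_\lambda$. By Lemma \ref{limit}, the equations \eqref{eq} have a smooth solution with $\|\phi\|_\infty=R$. For large $R$ this contradicts Lemma \ref{bound}. \qed

\end{document}
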